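# Rational connectedness of log Fano varieties by one application of vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhang's theorem that a projective klt pair with nef and big anti-log-canonical divisor is rationally connected. The proof uses no positivity theorem for direct images. We pull the rational quotient back to a curve in the variety itself, apply Nadel vanishing once, and restrict to the diagonal section.

## 1. Introduction

We work over $\mathbb C$. Varieties and curves are irreducible, and "snc" means simple normal crossing.

**Theorem** (Zhang [Zh]). *Let $X$ be a normal projective variety of positive dimension. Let $D$ be an effective $\mathbb Q$-divisor such that $(X,D)$ is klt and $-(K_X+D)$ is nef and big. Then any two closed points of $X$ lie on an irreducible rational curve.*

### Previous proofs

The case of smooth Fano varieties is due to Campana [Ca] and Kollár–Miyaoka–Mori [KMM1]. In general, by [GHS], it suffices to show that the base $Y$ of the maximal rationally connected (MRC) fibration of a resolution of $X$ is uniruled if $\dim Y>0$. The difficulty lies in this step.

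* Zhang [Zh] uses Kawamata's semipositivity theorem, weak positivity of direct images, flattening, semistable reduction in codimension one, and covering tricks. He concludes with the Miyaoka–Mori criterion.
* Hacon and McKernan [HM, §4] give the shortest earlier argument that I know. It quotes the pseudo-effectivity of $K_Y$ for non-uniruled $Y$ [BDPP] and a logarithmic additivity theorem for Kodaira dimension. Fujino's recent account [Fu, §§3–4] follows this route. As he explains, the additivity theorem rests on Campana's twisted weak positivity, or alternatively on the theory of mixed $\omega$-sheaves.

Stronger results are now known, with heavier proofs. Ejiri and Gongyo [EG] treat nef anti-log-canonical divisors. Xu [Xu] shows that the smooth locus of a klt Fano variety is rationally connected, using logarithmic bend-and-break and the minimal model program. An analogue in characteristic $p$, for globally $F$-regular varieties, is proved in [JLR].

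### What is new

The contribution is a proof of the difficult step from a single vanishing $H^1=0$. It needs no semipositivity or weak positivity theorem, additivity theorem, or canonical bundle formula. It also needs no flattening, semistable reduction, minimal model program, or [BDPP].

On a log resolution $Z\to X$, the obstacle is an effective exceptional divisor $E$, which may dominate $Y$. A general complete intersection curve $C\subset X$ misses $E$. Hence the diagonal section of $Z\times_YC\to C$ misses the pull-back of $E$. If $K_Y$ had nonnegative degree on $C$, restriction to this section would give a nonzero map from an adjoint direct image to $\omega_C$. Vanishing forbids such a map.

Both halves of the argument have precedents. Playing vanishing against $H^1(C,\omega_C)\ne0$ comes from Kollár's approach to semipositivity [Ko1]. Zhang uses it in [Zh, §2] when $X\to Y$ is a *morphism*; see also [AD, §5] for related statements over a curve. The family in Lemma 2 is the graph construction of Bogomolov–McQuillan [BM], explained in [KST, §4]. To my knowledge, combining the two to handle a *rational map*, and so to prove the Theorem, is new. Both halves are proved in full below.

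### Results used

Besides resolution of singularities and basic facts (Bertini, generic smoothness, Kodaira's lemma, Serre duality, the holomorphic Frobenius theorem), we use three standard results. Zhang's proof also uses (A) and (B).

**(A) The rational quotient.** A smooth projective variety $X'$ admits a dominant rational map $X'\dashrightarrow Y$ with irreducible, rationally connected general fibre, where $Y$ is smooth, projective, and either a point or not uniruled ([Ca], [KMM2], [GHS, Corollary 1.4]). On a smooth projective rationally connected variety, any two points lie in the image of a morphism from $\mathbb P^1$ [Ko2, IV.3.9].

**(B) The Miyaoka–Mori criterion** [MM]. A smooth projective variety $Y$ is uniruled if every point of some dense open subset lies on a curve $\Gamma$ with $K_Y\cdot\Gamma<0$.

**(C) Kawamata–Viehweg–Nadel vanishing** [La, Theorem 9.4.8]. Let $W$ be a smooth projective variety, $B$ an effective $\mathbb Q$-divisor, and $M$ an integral divisor with $M-K_W-B$ nef and big. Then
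$$H^1\bigl(W,\mathcal O_W(M)\otimes\mathcal J(B)\bigr)=0.$$
About the multiplier ideal $\mathcal J(B)\subset\mathcal O_W$ we need only that it equals $\mathcal O_W$ wherever $B$ has snc support and coefficients less than $1$.

## 2. Two lemmas

For a morphism $h:W\to C$ of smooth varieties, write $K_{W/C}=K_W-h^*K_C$. If $C$ is a projective curve, $\sigma$ is a section of $h$, and $G$ is a divisor on $W$, write $G\cdot\sigma=\deg\sigma^*\mathcal O_W(G)$.

**Lemma 1.** *Let $h:W\to C$ be a morphism from a smooth projective variety to a smooth projective curve, with a section $\sigma$. Let $G$ be an integral divisor on $W$ with $\sigma(C)\not\subset\operatorname{Supp}G$ and*
$$G\sim_{\mathbb Q}K_{W/C}+B+P,$$
*where $B$ is an effective $\mathbb Q$-divisor and $P$ is a nef and big $\mathbb Q$-divisor. Suppose that, over some dense open subset of $C$, the divisor $G$ is effective and $\mathcal J(B)$ is trivial. Then $G\cdot\sigma>0$.*

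*Proof.* Suppose $G\cdot\sigma\le0$, and put
$$M=G+h^*(K_C-\sigma^*G),\qquad \mathcal M=\mathcal O_W(M)\otimes\mathcal J(B).$$
Then $M-K_W-B\sim_{\mathbb Q}P-h^*\sigma^*G$ is nef and big, so $H^1(W,\mathcal M)=0$ by (C). The Leray spectral sequence embeds $H^1(C,h_*\mathcal M)$ in this group. By Serre duality on $C$,
$$\operatorname{Hom}(h_*\mathcal M,\omega_C)=0.$$

On the other hand, $\sigma^*M=K_C$, so restriction to the section gives a map
$$h_*\mathcal M\subset h_*\mathcal O_W(M)\longrightarrow\sigma^*\mathcal O_W(M)\cong\omega_C.$$
Over a dense open subset of $C$, the divisor $M$ is effective and $\mathcal M=\mathcal O_W(M)$. There the canonical section of $\mathcal O_W(M)$ is a section of $h_*\mathcal M$. Its image is nonzero because $\sigma(C)\not\subset\operatorname{Supp}M$. This is a contradiction. $\square$

Next let $g:Z\to Y$ be a surjective morphism of smooth projective varieties with connected fibres. Let $\mathcal F$ and $\mathcal Q$ be the kernel and image of $dg:T_Z\to g^*T_Y$, so that
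$$0\to\mathcal F\to T_Z\to\mathcal Q\to0.$$
The sheaf $\mathcal Q$ is torsion-free. Hence the closed set $S(g)\subset Z$ where it is not locally free has codimension at least $2$.

**Lemma 2.** *Let $Y^\circ\subset Y$ be an open set over which $g$ is smooth. Let $C\subset Z\setminus S(g)$ be a smooth projective curve such that $C^\circ=C\cap g^{-1}(Y^\circ)$ is nonempty. Then $W^\circ=Z\times_YC^\circ$ has a smooth projective compactification $W$ with the following properties.*

1. *The projections extend to morphisms $q:W\to Z$ and $h:W\to C$, and $h^{-1}(C^\circ)=W^\circ$.*
2. *The section $\sigma:C\to W$ extending the diagonal $c\mapsto(c,c)$ satisfies*
$$K_{W/C}\cdot\sigma\le K_{Z/Y}\cdot C.$$

*Proof.* Put $r=\dim Z-\dim Y$. The morphism $W^\circ\to C^\circ$ is smooth and proper with connected fibres, so $W^\circ$ is a smooth variety of dimension $r+1$. Let $V$ be its closure in $Z\times C$. Let $W$ be a projective resolution of the normalization $V^\nu$ that is an isomorphism over the smooth locus of $V^\nu$. Then (1) holds, and the diagonal extends to $C$ because $W$ is projective.

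We describe $W$ near $\sigma(c)$ for an arbitrary $c\in C$. Outside $S(g)$, the sheaf $\mathcal F$ is a subbundle of $T_Z$ of rank $r$, closed under the Lie bracket. By the Frobenius theorem, $c$ has a polydisc neighbourhood $U\subset Z$ with coordinates $(x,y)$, where $x=(x_1,\dots,x_r)$, on which $\mathcal F$ is spanned by the $\partial/\partial x_i$. In particular, $g(x,y)$ does not depend on $x$.

Take a small disc $I\subset C\cap U$ around $c$, write its inclusion in $U$ as $t\mapsto(x(t),y(t))$, and set
$$\Sigma=\{((x,y),t)\in U\times I:\ y=y(t)\}.$$
This is a connected closed submanifold of $U\times I$ of dimension $r+1$, with coordinates $(x,t)$. Its dense subset where $t\in C^\circ$ lies in $W^\circ$, so $\Sigma\subset V$. By dimension, $\Sigma$ is an irreducible component of the analytic space $V\cap(U\times I)$.

Normalization separates analytic components, and $\Sigma$ is smooth. Therefore $\Sigma$ lifts isomorphically to an open subset of $V^\nu$, and so of $W$. The map $t\mapsto(x(t),t)\in\Sigma$ agrees with $\sigma$ on $I\cap C^\circ$, hence on all of $I$. On this chart,
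$$h(x,t)=t,\qquad q(x,t)=(x,y(t)).$$

It follows that $h$ is smooth along $\sigma(C)$ and that $dq$ identifies $\sigma^*T_{W/C}$ with $\mathcal F|_C$. Thus
$$K_{W/C}\cdot\sigma=-\deg\mathcal F|_C=K_Z\cdot C+\deg\mathcal Q|_C.$$
Finally, the map of vector bundles $\mathcal Q|_C\to g^*T_Y|_C$ is an isomorphism over $C^\circ$. Taking determinants gives $\deg\mathcal Q|_C\le-g^*K_Y\cdot C$, which proves (2). $\square$

## 3. Proof of the Theorem

**Step 1: Set-up.** Apply (A) to a resolution of $X$, and resolve the resulting rational map. We obtain a projective log resolution $\pi:Z\to X$ of $(X,D)$ and a surjective morphism $g:Z\to Y$ with connected fibres. Here $Y$ is smooth and projective, and is a point or not uniruled.

If $Y$ is a point, then $Z$ is rationally connected. Given two distinct points of $X$, lift them to $Z$, join the lifts by a rational curve using (A), and take its image in $X$. This proves the Theorem in that case.

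So assume $\dim Y>0$. We will show that $Y$ is uniruled, a contradiction. The case $\dim Y=\dim Z$ is allowed.

Write $K_Z=\pi^*(K_X+D)+\sum a_iE_i$, where $\sum E_i$ is snc and all $a_i>-1$. Put
$$E=\sum\lceil a_i\rceil E_i,\qquad \Delta=\sum(\lceil a_i\rceil-a_i)E_i,\qquad N=-\pi^*(K_X+D).$$
Then
$$E\sim_{\mathbb Q}K_Z+\Delta+N.\tag{$*$}$$
The integral divisor $E$ is effective because $a_i>-1$, and $\pi$-exceptional because $D\ge0$. The divisor $\Delta$ has snc support and coefficients in $[0,1)$. The divisor $N$ is nef and big. By Kodaira's lemma, write $N\sim_{\mathbb Q}A+F$ with $A$ ample and $F$ effective.

By generic smoothness, there is a dense open set $Y^\circ\subset Y$ over which $Z$, the components of $\Delta$, and all their intersections are smooth (possibly empty).

**Step 2: The curve.** Since $X$ is normal, there is an open set $X^\circ\subset X\setminus\pi(S(g))$, with complement of codimension at least $2$, over which $\pi$ is an isomorphism. Regard $X^\circ$ also as an open subset of $Z$. It is disjoint from $E$ and from $S(g)$. Fix any point
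$$z\in Z^\circ:=\bigl(X^\circ\cap g^{-1}(Y^\circ)\bigr)\setminus\operatorname{Supp}(\Delta+F).$$

Let $C\subset X$ be a general complete intersection curve of large degree through $z$; if $\dim X=1$, take $C=X$. By Bertini, $C$ is a smooth projective curve contained in $X^\circ$, with general tangent direction at $z$. In particular, $g|_C$ is nonconstant and
$$E\cdot C=0.$$

We claim that $g^*K_Y\cdot C<0$. This suffices: the curve $g(C)$ passes through $g(z)$, and $g(Z^\circ)$ is dense and open in $Y$, so $Y$ is then uniruled by (B).

**Step 3: Proof of the claim.** Suppose $g^*K_Y\cdot C\ge0$. Take $W,q,h,\sigma$ from Lemma 2. Then $g\circ q=g|_C\circ h$, and $q\circ\sigma$ is the inclusion of $C$ in $Z$. Since $z\in q(W)$, the pull-backs $q^*E$, $q^*\Delta$ and $q^*F$ are defined and effective.

Over $C^\circ$, the morphism $h$ is a base change of the smooth morphism $g^{-1}(Y^\circ)\to Y^\circ$, so $\omega_{W/C}\cong q^*\omega_{Z/Y}$ there. Hence
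$$K_{W/C}\sim q^*K_{Z/Y}+R$$
for an integral divisor $R$ supported over $C\setminus C^\circ$. Lemma 2 says that $R\cdot\sigma\le0$. Put
$$G=q^*E+R,\qquad B=q^*\Delta,\qquad P=q^*N+h^*(g^*K_Y|_C).$$
Pulling back $(*)$ gives
$$G\sim_{\mathbb Q}K_{W/C}+B+P.$$

We check the remaining hypotheses of Lemma 1.

* The divisor $G$ is effective over $C^\circ$, and $\sigma(z)\notin\operatorname{Supp}G$.
* By the choice of $Y^\circ$, the divisor $\Delta$ is relatively snc over $Y^\circ$. So over $C^\circ$ its base change $B$ has snc support and coefficients less than $1$. Thus $\mathcal J(B)$ is trivial there.
* Since $g|_C$ is finite, $q$ is generically finite onto its image. Hence $q^*A$ is big, and so is the nef divisor $q^*N\sim_{\mathbb Q}q^*A+q^*F$. The divisor $h^*(g^*K_Y|_C)$ is nef by assumption. Thus $P$ is nef and big.

Lemma 1 now gives
$$0<G\cdot\sigma=E\cdot C+R\cdot\sigma\le0.$$
This contradiction proves the claim, and with it the Theorem. $\blacksquare$

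**Remark.** The klt hypothesis is used only to make $E$ effective, which supplies the nonzero map in Lemma 1. The cone over a smooth plane cubic is a log canonical Fano surface that is not rationally connected. On its minimal resolution, $E$ is minus the exceptional curve, which dominates $Y$, and the argument fails at exactly this point.
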